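\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\title{Higher Eigenvalues and Bifurcation for Pucci's Operator\\ Beyond the Radial Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Busca, Esteban and Quaas proved that Pucci's operator has an unbounded sequence of radial eigenvalues in a ball, each carrying an unbounded bifurcation branch. We study what remains true without radial symmetry. In every smooth bounded domain with one hyperplane of symmetry we find a sign-changing eigenfunction and an unbounded branch of sign-changing solutions. In a ball we find a nonradial eigenfunction. The unbounded sequence of eigenvalues, however, can disappear: whenever $\Lambda/\lambda>1$ is close enough to $1$, there is a bounded simply connected planar domain, smooth except at one boundary point, in which the spectrum is finite.
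\end{abstract}

\section{Introduction}

When a fully nonlinear elliptic equation is not monotone in the unknown, its solvability is closely tied to the spectrum of its homogeneous part. The basic example is Pucci's maximal operator with constants $0<\lambda\le\Lambda$,
\[
\M(M)=\M^+_{\lambda,\Lambda}(M)=\Lambda\sum_{e_i>0}e_i+\lambda\sum_{e_i<0}e_i=\max_{A\in\mathcal A}A:M .
\]
Here $e_i$ are the eigenvalues of the symmetric $N\times N$ matrix $M$, $A:M=\operatorname{tr}(AM)$, and $\mathcal A$ is the set of symmetric matrices with $\lambda I\le A\le\Lambda I$. In a bounded domain $\Omega\subset\R^N$ we consider the eigenvalue problem
\begin{equation}\label{EV}
-\M(D^2u)=\mu u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
and the bifurcation problem
\begin{equation}\label{EVB}
-\M(D^2u)=\mu u+f(u,\mu)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
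\end{equation}
Solutions belong to $W^{2,N}_{\rm loc}(\Omega)\cap C(\bar\Omega)$, and eigenpairs $(\mu,u)$ are counted up to positive multiples of $u$. Replacing $u$ by $-u$ gives the corresponding results for $\M^-(M)=-\M(-M)$.

If $\lambda=\Lambda$, problem \eqref{EV} has an unbounded sequence of eigenvalues in every bounded domain. If $\lambda<\Lambda$, it is neither odd nor variational, and the classical proofs do not apply. Busca, Esteban and Quaas \cite{BEQ}, following work of Lions \cite{L}, treated two situations. In a smooth domain there are two principal half-eigenvalues $\mu_1^+\le\mu_1^-$, with a positive and a negative eigenfunction, and global branches of \eqref{EVB} start from them. The larger one is
\begin{equation}\label{mu1}
\mu_1^-(\Omega)=\sup\{\mu:\ \M(D^2\phi)+\mu\phi\ge0\ \text{in }\Omega\text{ for some }\phi<0\},
\end{equation}
which we take as a definition in nonsmooth domains. In a ball, the radial eigenvalues form two unbounded sequences, and an unbounded branch starts from each of them \cite[Theorems 1.2 and 1.4]{BEQ}.

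The theory of principal eigenvalues has since been extended to general operators, in particular by Quaas and Sirakov \cite{QS} and Armstrong \cite{A}. The radial theory was extended by Esteban, Felmer and Quaas \cite{EFQ} and by Ikoma and Ishii \cite{II}. Much less is known about
\[
\mu_2(\Omega)=\inf\{\mu>\mu_1^-(\Omega):\ \mu\text{ is an eigenvalue of \eqref{EV}}\}.
\]
It is proved in \cite{BEQ,A} that $\mu_2>\mu_1^-$, but both papers allow $\mu_2=+\infty$. Birindelli, Leoni and Pacella \cite{BLP} obtained a lower bound for $\mu_2$ in radial domains, and properties of possible sign-changing eigenfunctions. We know of no earlier existence result for nonradial sign-changing eigenfunctions with general $\lambda<\Lambda$.

Our first theorem replaces radial symmetry by a single reflection.

\begin{teo}\label{T1}
Let $0<\lambda\le\Lambda$. Let $\Omega\subset\R^N$ be a smooth bounded domain, symmetric about $\{x_1=0\}$, and put $\Omega^+=\Omega\cap\{x_1>0\}$. Then
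\[
\mu_2(\Omega)\le\mu_1^-(\Omega^+)<\infty .
\]
Moreover, suppose that $f(s,\mu)$ and $\partial_sf(s,\mu)$ are continuous on $\R^2$ and vanish for $s=0$. Then there is an eigenvalue $\bar\mu\in(\mu_1^-(\Omega),\mu_1^-(\Omega^+)]$ such that $(\bar\mu,0)$ lies in an unbounded component of the closure, in $\R\times C(\bar\Omega)$, of the set of sign-changing solutions of \eqref{EVB}.
\end{teo}

The bound is attained by the Laplacian in a ball. Note also that the conclusion is an unbounded branch, rather than the usual alternative of Rabinowitz \cite{R}. The proof uses the fixed point index in a wedge (see Dancer \cite{D83}) and the homotopy in $\lambda$ introduced in \cite{BEQ}. It also shows that the list of eigenfunctions in \cite[Theorem 1.2]{BEQ} never exhausts those of the ball.

\begin{teo}\label{T2}
Let $N\ge2$, $0<\lambda\le\Lambda$ and $\Omega=B_1$. Then \eqref{EV} has a nonradial solution for some $\mu\in(\mu_1^-(B_1),\mu_1^-(B_1^+)]$.
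\end{teo}

The natural extension of the radial theorem would be that every bounded domain has infinitely many eigenvalues. Our main result is that this is false, even for operators arbitrarily close to the Laplacian.

\begin{teo}\label{T3}
There is an absolute constant $\kappa_0>1$ such that the following holds for $1<\Lambda/\lambda<\kappa_0$. Let $\Omega_0\subset\R^2$ be a smooth bounded domain, and let $O$ be any open disc centered on $\partial\Omega_0$. Then there are an integer $\nu$ and a domain $\Omega$, with $\Omega\setminus O=\Omega_0\setminus O$, such that:

i) $\partial\Omega$ is $C^\infty$ except at one point, where an exterior ball condition holds. If $\Omega_0$ is simply connected, so is $\Omega$.

ii) Problem \eqref{EV} in $\Omega$ has at most $\nu$ eigenpairs. In particular its spectrum is finite.

Moreover, for every $T>0$ there is a $C^\infty$ domain, equal to $\Omega_0$ outside $O$, which has at most $\nu$ eigenpairs with $\mu\le T$.
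\end{teo}

\begin{Remark}
1) Thus the infinite sequences of \cite{BEQ} can be destroyed by changing the disc in an arbitrarily small neighborhood of one boundary point. The last statement shows that, even among smooth domains, there is no upper bound for the higher eigenvalues in terms of the inradius.

2) We do not know whether a domain with everywhere smooth boundary can have finite spectrum, or whether Theorem \ref{T3} holds for large $\Lambda/\lambda$ or for $N\ge3$. We also do not decide whether $\mu_2=+\infty$ can occur in a domain without symmetry.
\end{Remark}

The proof of Theorem \ref{T3} starts from the failure of solvability between $\mu_1^+$ and $\mu_1^-$, which was used in \cite{BEQ} to compute a degree. A room $G$ with $\mu_1^+(G)<\mu<\mu_1^-(G)$ admits no solution that is positive at its entrance. From such rooms we build a domain $K$ which, for a short interval of values of $\mu$, rejects both signs. Attaching $K$ through a thin neck therefore imposes one extra equation on the eigenfunctions, and after a generic deformation none of them satisfies it. Smaller and smaller copies of $K$ remove all the high eigenvalues. The copies have resonances of their own, and we use enough of them to remove these as well. Generic deformation of the domain is a classical tool \cite{ST}, which Dancer \cite{D93} applied to jumping nonlinearities. Here the nonsmoothness is in the second derivatives, and we have to prove that the Hessian of an eigenfunction is invertible almost everywhere.

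Theorems \ref{T1} and \ref{T2} are proved in Section 2. Section 3 contains the gluing and deformation results, and Section 4 the proof of Theorem \ref{T3}.

\section{A Third Eigenvalue in a Symmetric Domain and Nonlinear Bifurcation}

For a symmetric matrix $M$, let $A(M)\in\mathcal A$ equal $\Lambda$ on the span of the eigenvectors with positive eigenvalue, and $\lambda$ on its orthogonal complement. Then $\M(M)=A(M):M$. Near an invertible matrix, $\M$ is smooth with derivative $A(M)$. By convexity,
\begin{equation}\label{lin}
\M(M)-\M(M')=A:(M-M')\quad\text{for some $A$ in the segment }[A(M),A(M')],
\end{equation}
and $A$ can be chosen measurably. We use the following known facts in a smooth bounded domain.

\begin{itemize}
\item[(P1)] For $k\ge0$, the solution operator $\mathcal R_k$ of $-\M(D^2u)+ku=g$, $u|_{\partial\Omega}=0$, maps bounded subsets of $C(\bar\Omega)$ to bounded subsets of $W^{2,p}(\Omega)$, for all $p<\infty$. It is continuous in $(g,k,\lambda)$ with values in $C^1(\bar\Omega)$. Interior $C^{2,\alpha}$ estimates hold for H\"older continuous $g$. See \cite{CC,W}.
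\item[(P2)] Only $\mu_1^\pm$ have eigenfunctions of one sign, and every eigenfunction with $\mu\le\mu_1^-$ has one sign. The number $\mu_1^-$ is continuous in $\lambda\in(0,\Lambda]$. See \cite{BEQ,QS,A}.
\item[(P3)] By Hopf's lemma, a nontrivial solution of \eqref{EV} or \eqref{EVB} of one sign is not a $C^1(\bar\Omega)$ limit of sign-changing functions that vanish on $\partial\Omega$.
\end{itemize}

Let $\Omega$ and $f$ be as in Theorem \ref{T1}. By symmetry $\Omega^+$ is connected. Put $\mu^*=\mu_1^-(\Omega^+)$, which is finite by comparison with a ball. Write $u^*(x)=u(-x_1,x_2,\dots,x_N)$ and
\[
\K=\{u\in C(\bar\Omega):\ u=0\text{ on }\partial\Omega,\ u\ge u^*\text{ in }\Omega^+\}.
\]
This set is closed and convex. If $g\ge g^*$ in $\Omega^+$, then $\mathcal R_kg\in\K$ by the comparison principle in $\Omega^+$. On any bounded subset of $\R\times\K$, the compact map
\[
H_\mu(u)=\mathcal R_k\big((k+\mu)u+f(u,\mu)\big)
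\]
therefore takes values in $\K$ for large $k$. Its fixed points are the solutions of \eqref{EVB} in $\K$, and its fixed point indices relative to $\K$ do not depend on $k$. When $0$ is an isolated fixed point, we denote its index by $i(\mu)$.

\begin{lem}\label{low}
There is $a>\mu_1^-(\Omega)$ such that $(\mu_1^-(\Omega),a]$ contains no eigenvalue and $i(a)=-1$.
\end{lem}

\begin{proof}
There is $\eta>0$ such that, for each $\lambda'\in[\lambda,\Lambda]$, the operator $\M^+_{\lambda',\Lambda}$ has no eigenvalue in $(\mu_1^-(\lambda'),\mu_1^-(\lambda')+\eta]$. Otherwise normalized sign-changing eigenfunctions would converge in $C^1$ to an eigenfunction for some $\mu_1^-(\lambda')$, contrary to (P2) and (P3). Put $a=\mu_1^-(\lambda)+\eta$.

The index does not change if we deform $f$ to $0$, then $k$ to $0$, and then $\lambda'$ from $\lambda$ to $\Lambda$ with $\mu=\mu_1^-(\lambda')+\eta$. We arrive at the linear map $T=\mu(-\Lambda\Delta)^{-1}$. It has exactly one eigenvalue in $[1,\infty)$, which is simple, is larger than $1$, and has an even eigenfunction. Split $u=u_e+u_o$ into its even and odd parts. The maps $u\mapsto T(u_e+tu_o)$, $0\le t\le1$, preserve $\K$ and have no nonzero fixed point. Hence $i(a)$ is the Leray--Schauder degree of $I-T$ on the even functions, which is $-1$.
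\end{proof}

\begin{lem}\label{high}
Let $\mu>\mu^*$. There is $r>0$, arbitrary if $f=0$, such that for $t>0$ the equation
\begin{equation}\label{pert}
-\M(D^2u)=\mu u+f(u,\mu)+tx_1
\end{equation}
has no solution $u\in\K$ with $\|u\|_\infty\le r$. Consequently $i(\mu)=0$ whenever it is defined.
\end{lem}

\begin{proof}
Choose $0<\eta<\mu-\mu^*$, and $r$ such that $|\partial_sf(s,\mu)|\le\eta$ for $|s|\le r$. If $u$ were a solution, then $w=u^*-u\le0$ would satisfy, by the subadditivity of $\M$,
\[
\M(D^2w)+(\mu-\eta)w\ge2tx_1>0\quad\text{in }\Omega^+ .
\]
The strong maximum principle gives $w<0$. Then $\mu-\eta\le\mu^*$ by \eqref{mu1}, a contradiction. The last statement follows by taking $t$ small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
It suffices to prove the second assertion. The two lemmas give $a\le\mu^*$. Let $\cS$ be the closure of the set of sign-changing solutions of \eqref{EVB} in $\R\times\K$, and let $\cB=\{\mu:(\mu,0)\in\cS\}$. Closed bounded subsets of $\cS$ are compact. By (P3), the nontrivial elements of $\cS$ change sign. Normalizing and passing to the limit, we see that each $\mu\in\cB$ has a sign-changing eigenfunction, so $\cB\subset(a,\infty)$. In the same way, solutions of one sign can approach the trivial line only at $\mu_1^\pm$.

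Suppose that every component of $\cS$ which meets $[a,\mu^*]\times\{0\}$ is bounded. A compact component of a locally compact metric space has a compact open neighborhood. Hence there is a compact, relatively open set $\cS_0\subset\cS$, possibly empty, that contains $\cS\cap([a,\mu^*]\times\{0\})$. Put
\[
\cB_0=\{\mu:(\mu,0)\in\cS_0\},\qquad \cB_1=\cB\setminus\cB_0\subset(\mu^*,\infty).
\]
The first set is compact and the second is closed, so they are at positive distance. We can thus choose points $a=a_0<a_1<\dots<a_m$ outside $\cB$, with $a_1>\mu^*$ and $\cB_0\subset(a_0,a_m)$, so that $[a_0,a_1]$ misses $\cB_1$ and each $[a_l,a_{l+1}]$ misses $\cB_0$ or $\cB_1$.

For $\mu\notin\cB_0$, the slice $\cS_0(\mu)$ is an isolated compact set of fixed points of $H_\mu$. Let $j(\mu)$ be its index. By homotopy invariance, $j$ is constant on intervals that miss $\cB_0$. Since $\cS_0$ is bounded, $j(a_0)=j(a_m)=0$. On an interval $[a_l,a_{l+1}]$ that misses $\cB_1$, the index of $\cS_0(\mu)\cup\{0\}$ is constant, so $i+j$ takes the same value at both ends. Now $i(a_0)=-1$, while $i(a_l)=0$ for $l\ge1$. Hence $j(a_1)=-1$, and then $j(a_l)=-1$ for every $l\ge1$. This contradicts $j(a_m)=0$.
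\end{proof}

To exclude radial solutions we use the derivative $\partial_1u$ as a comparison function, an idea of Aftalion and Pacella \cite{AP} which also appears in \cite{BLP}. We need Sirakov's boundary weak Harnack inequality \cite[Theorem 1.2]{S}, with general radii. Let $0<r_1<r_2<1$ and $p>N$. There are $c,C,\kappa>0$ such that every nonnegative $L^p$-viscosity solution of $\M^-(D^2z)\le g$ in $B_1^+$ satisfies
\begin{equation}\label{bwh}
\inf_{B_{r_1}^+}\frac z{x_1}\ge c\Big(\int_{B_{r_2}^+}\Big(\frac z{x_1}\Big)^\kappa\Big)^{1/\kappa}-C\|g\|_{L^p(B_1^+)} .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Take $f=0$. For small $t>0$, the map $u\mapsto\mathcal R_0(\mu u+tx_1)$ has index $-1$ on the unit ball of $\K$ when $\mu=a$, and has no fixed point when $\mu>\mu^*$. Hence \eqref{pert} has a solution $u_t\in\K$ of norm $1$ with $\mu=\mu_t\in[a,\mu^*]$. Along a sequence $t\to0$, these solutions converge in $C^1(\bar B_1)\cap C^2_{\rm loc}(B_1)$ to an eigenpair $(\mu,u)$, and $u$ changes sign.

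Suppose that $u=\varphi(|x|)$. With $m(s)=\max(\lambda s,\Lambda s)$, the equation is
\[
m(\varphi'')+G=0,\qquad G=(N-1)m(\varphi')/r+\mu\varphi .
\]
Since $\varphi$ and $\varphi'$ cannot vanish together, the zeros of $\varphi'$ are simple. At a zero of $G$ we have $\varphi'\ne0$ and $G'=\mu\varphi'-(N-1)m(\varphi')/r^2$, which is nonzero except possibly at two radii. Thus $D^2u$ is invertible a.e. It is definite near the origin, so $u$ is smooth there, and $u\in W^{3,\infty}(B_1)$. Differentiating the equation gives $A(D^2u):D^2\partial_1u+\mu\partial_1u=0$ a.e.

By \eqref{lin}, the function $w_t=u_t-u_t^*\ge0$ satisfies $L_tw_t=-2tx_1$ in $B_1^+$, where $L_t=A_t:D^2+\mu_t$ and $A_t\to A(D^2u)$ a.e. Therefore $w_t>0$, and $g_t=|L_t\partial_1u|\to0$ in $L^p(B_1^+)$.

Let $\rho\in(0,1)$ be the first positive zero of $\varphi'$. Put $v=|\partial_1u|$ in $B_\rho^+$ and $v=0$ elsewhere. By Hopf's lemma, $s_t=\sup v/w_t$ is finite. The function $z_t=s_tw_t-v$ is nonnegative, and $\inf_{B_\rho^+}z_t/x_1=0$. It satisfies $\M^-(D^2z_t)\le g_t$, since near $|x|=\rho$ it is the minimum of two strong supersolutions. Fix $\rho'\in(\rho,1)$. By \eqref{bwh}, $z_t\to0$ in measure on $B_{\rho'}^+$. On the other hand, \eqref{bwh} applied to $s_tw_t\ge v$ gives $s_tw_t\ge c'x_1$ in $B^+_{\rho'}$, with $c'>0$ independent of $t$. Hence $z_t\ge c'x_1$ in $B_{\rho'}^+\setminus B_\rho$, a contradiction.
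\end{proof}

\section{Weighted Spectra in Planar Domains with Corners}

From now on $N=2$ and $z=x+iy$. After multiplying the operator by a constant, we assume
\[
\lambda=1-\eps,\qquad\Lambda=1+\eps,\qquad 0<\eps\le\eps_0 .
\]
Here $\eps_0\le1/2$ is an absolute constant, which will be decreased finitely many times. We study
\begin{equation}\label{eq}
\M(D^2u)+\mu u=0 .
\end{equation}
The letter $L$ denotes an operator $A(z):D^2+\mu$, where $A$ is measurable with values in $\mathcal A$ and $\mu$ lies in a fixed bounded subset of $[0,\infty)$. Constants in estimates for $L$ do not depend on $A$ or $\eps$. For a solution of \eqref{eq} we put $L_u=A(D^2u):D^2+\mu$, so that $L_uu=0$.

Since $A$ is close to $I$, the local $W^{2,2}$ and $W^{2,4}$ estimates for $\Delta$ hold for $L$, in the interior and at smooth boundary portions with zero data \cite[Chapter 9]{GT}. They are uniform under $C^2$-small deformations. Solutions of \eqref{eq} also satisfy interior $C^{2,\alpha}$ estimates. They are $H^3$ up to smooth boundary portions where they vanish: one applies the $W^{2,2}$ estimate to tangential difference quotients, and recovers the second normal derivative from the equation.

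If $U$ is an open subset of a disc of radius $\varrho$ and $\mu\varrho^2\le1$, a quadratic barrier gives
\begin{equation}\label{small}
\sup_U|v|\le2\sup_{\partial U}|v|+\varrho^2\sup_U|Lv|\qquad\text{for }v\in H^2_{\rm loc}(U)\cap C(\bar U).
\end{equation}
In particular, all eigenvalues of $U$ exceed $\varrho^{-2}$.

\medskip
A bounded domain $D$ is \emph{admissible} if its boundary is smooth except at finitely many \emph{corners} $p$, near each of which $D$ is an open quadrant with vertex $p$. We write $D(r)=D\setminus\bigcup_p\overline{B_r(p)}$. A \emph{weight} is a map $\gamma$ from the corners to $\{-3,0,3\}$.

Let $X_\gamma(D)$ be the Hilbert space of functions which, away from the corners, are $H^2$ and vanish on $\partial D$, and which satisfy
\[
|z-p|^{k-1-\gamma(p)}D^ku\in L^2\quad\text{near each corner }p,\qquad k=0,1,2 .
\]
Let $Y_\gamma(D)$ consist of the functions $g$ which are $L^2$ away from the corners and satisfy $|z-p|^{1-\gamma(p)}g\in L^2$ near each $p$. We define
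\[
\sigma(D,\gamma)=\{\mu>0:\ \text{\eqref{eq} has a nontrivial solution in }X_\gamma(D)\}.
\]
The homogeneous harmonic functions vanishing on the sides of a quadrant have degrees $\pm2,\pm4,\dots$. So the weight $-3$ allows the first singular mode, and the weight $3$ forbids the first regular mode.

The weight $0$ gives the ordinary problem. More precisely, suppose that $Lv$ is bounded and that $v$ vanishes on the sides near $p$. Then $v$ satisfies the condition of weight $0$ at $p$ if and only if it is bounded near $p$, and in that case $v=O(|z-p|)$. Indeed, the weighted condition gives boundedness by Sobolev's inequality on dyadic annuli. Conversely, in polar coordinates with $|\theta|<\pi/4$, the barriers $r^{\pm1}\cos(3\theta/2)$ show that a bounded $v$ is $O(r)$, and the rescaled local estimates give the weighted condition. Thus $\sigma(D):=\sigma(D,0)$ is the spectrum of \eqref{EV} in $D$.

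Our estimates come from the strips $S(a,b)=\{w=t+i\theta:\ a<t<b,\ |\theta|<\pi/4\}$.

\begin{lem}\label{strip}
There are absolute constants $\eta_0,C>0$ with the following property. Let $g\in\{-3,0,3\}$ and $b-a>2$. If $U\in H^2(S(a,b))$ vanishes for $\theta=\pm\pi/4$ and
\begin{equation}\label{ineq}
|\Delta U|\le\eta_0(|D^2U|+|DU|+|U|)+|F|,
\end{equation}
then
\[
\|e^{-gt}U\|_{H^2(S(a+1,b-1))}\le C\|e^{-gt}F\|_{L^2(S(a,b))}+C\|e^{-gt}U\|_{H^1(S(a,a+1)\cup S(b-1,b))}.
\]
\end{lem}

\begin{proof}
We have $|(g+i\zeta)^2-4k^2|\ge c(\zeta^2+k^2)$ for real $\zeta$ and integers $k\ge1$. The Fourier transform in $t$ and a sine series in $\theta$ therefore give $\|e^{-gt}V\|_{H^2}\le C\|e^{-gt}\Delta V\|_{L^2}$ for functions $V$ with bounded support that vanish on the sides. Apply this to $U$ times a cutoff in $t$, and absorb the terms containing $\eta_0$.
\end{proof}

We apply the lemma to $U=u\circ h$, where $h(w)=e^w$ or $h(w)=\delta\sinh w$. In both cases $|h''/h'|\le1$ for $|\theta|\le\pi/4$, so
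\[
|\Delta U|\le C\eps(|D^2U|+|DU|)+\mu|h'|^2|U|+|h'|^2|(Lu)\circ h|
\]
with an absolute constant $C$. Hence \eqref{ineq} holds, with $F=|h'|^2(Lu)\circ h$, wherever $|h'|$ is small.

\begin{lem}\label{fred}
For small $r>0$ and all $v\in X_\gamma(D)$,
\begin{equation}\label{apriori}
\|v\|_{X_\gamma}\le C\big(\|Lv\|_{Y_\gamma}+\|v\|_{L^2(D(r))}\big).
\end{equation}
The operator $L:X_\gamma\to Y_\gamma$ is Fredholm, of index $\iota(\gamma)=-\frac13\sum_p\gamma(p)$.
\end{lem}

\begin{proof}
For \eqref{apriori}, use Lemma \ref{strip} at each corner, with $h=e^w$ and $a\to-\infty$, and use the local estimates elsewhere. The restriction map $X_\gamma\to L^2(D(r))$ is compact. So all operators on the segment from $L$ to $\Delta$ are semi-Fredholm, and they have the same index. For $\Delta$ the formula is classical \cite{K}: $\Delta$ is an isomorphism when $\gamma=0$, and its index drops by one each time some $\gamma(p)$ increases through one of the exponents $\pm2,\pm4,\dots$.
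\end{proof}

Next we describe how domains are joined. Let $D^1,D^2$ be admissible domains whose closures meet only at a common corner $p$, where they occupy opposite quadrants. Choose coordinates in which $p=0$ and, in a small disc $B_{r_0}$, we have $D^1=\{x<-|y|\}$ and $D^2=\{x>|y|\}$. Fix a cutoff $\chi\ge0$ supported in $B_{r_0}$ and equal to $1$ near $0$. For small $\delta>0$, the \emph{glued domain} $D^1\#_\delta D^2$ is obtained from $D^1\cup D^2$ by replacing its part in $B_{r_0}$ with
\[
\{z\in B_{r_0}:\ y^2-x^2<\tfrac12\delta^2\chi(z)\}.
\]
It is admissible. Away from $p$, its boundary converges smoothly to that of $D^1\cup D^2$ as $\delta\to0$.

\begin{prop}\label{glue}
Let $\gamma^1,\gamma^2$ be weights on $D^1,D^2$ with $\gamma^1(p)=-\gamma^2(p)$, and let $\gamma$ be the weight they induce on the remaining corners. Let $u_k\in X_\gamma(D^1\#_{\delta_k}D^2)$ be nontrivial solutions of \eqref{eq}, with $\delta_k\to0$ and $\mu_k\to\mu$. Then, for $i=1$ or $i=2$, a subsequence of positive multiples of $u_k$ converges on $D^i$ to a nontrivial solution in $X_{\gamma^i}(D^i)$. The convergence is $C^1$ up to the boundary, away from the corners.

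In particular, a compact set $J\subset(0,\infty)$ which misses $\sigma(D^1,\gamma^1)$ and $\sigma(D^2,\gamma^2)$ also misses $\sigma(D^1\#_\delta D^2,\gamma)$ for small $\delta$.
\end{prop}

\begin{proof}
We omit the index $k$. The map $h(w)=\delta\sinh w$ sends the strip $|\theta|<\pi/4$ onto $\{y^2-x^2<\delta^2/2\}$. Fix a small $r>0$, define $T$ by $\delta e^T=2r$, and put $g=\gamma^2(p)$ and $U=u\circ h$. Remove from the glued domain discs of a fixed radius, much smaller than $r$, around $p$ and the other corners. Let $m_i$ be the $L^2$ norm of $u$ on the remaining part on the side of $D^i$. Lemma \ref{strip} and the local estimates give
\[
\|e^{-gt}U\|_{H^2(S(-T+1,T-1))}\le C(e^{gT}m_1+e^{-gT}m_2).
\]
They also bound the weighted norm of $u$ on the rest of side $i$ by $Cm_i$. The constants are independent of $\delta$. In particular $(m_1,m_2)\ne(0,0)$.

By symmetry we may assume that $e^{gT}m_1\le e^{-gT}m_2$ along a subsequence. Normalize so that $m_2=1$. Then $e^{-g(t-T)}U$ is bounded in $H^2(S(-T+1,T-1))$, and $h(w+T)\to re^w$ locally uniformly. Hence a subsequence converges on side $2$, away from the corners, to a solution of \eqref{eq}. The limit lies in $X_{\gamma^2}(D^2)$ by lower semicontinuity, and it is nontrivial because $m_2=1$.
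\end{proof}

To study deformations we need unique continuation. We use the following consequence of the Bers--Nirenberg representation theorem \cite{BN}.

\begin{itemize}
\item[(BN)] If $F\in H^1_{\rm loc}(U,\R^2)$ satisfies $|DF|^2\le C(\det DF+|F|^2)$ a.e.\ in a planar domain $U$, then $F\equiv0$ or the zeros of $F$ are isolated.
\end{itemize}

The next lemma is of a classical type, and we include its proof for completeness. For the connection between adjoint solutions and quasiregular maps, see \cite{AJ}.

\begin{lem}\label{uc}
Let $U$ be a planar domain.

i) If $v\in H^2_{\rm loc}(U)$ solves $Lv=0$ and vanishes on a set of positive measure, then $v=0$.

ii) If $\psi\in L^2_{\rm loc}(U)$ satisfies $\int\psi Lv=0$ for all $v\in C_c^\infty(U)$ and vanishes on a disc, then $\psi=0$.
\end{lem}

\begin{proof}
By connectedness it is enough to work locally. On a small disc, perturbation gives solutions $w_0,w_1,w_2\in W^{2,4}$ of $Lw=0$ which, after rescaling, are $C^1$-close to $1,x,y$. Then $\Psi=(w_1/w_0,w_2/w_0)$ is a diffeomorphism of class $W^{2,4}$, and
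\[
L\big(w_0\,(g\circ\Psi)\big)=w_0\,(D\Psi\,A\,D\Psi^T):(D^2g)\circ\Psi .
\]
There are no lower order terms, because the left side vanishes for affine $g$. We may therefore assume that $\mu=0$, with $A$ uniformly elliptic, and that $U$ is a disc.

For i), apply (BN) to $F=(v_x,-v_y)$, which vanishes a.e.\ on $\{v=0\}$.

For ii), the matrix $S=\psi A$ satisfies $\dive\dive S=0$. Let $Q$ be the rotation by $\pi/2$. There is $\omega\in L^2_{\rm loc}$ such that the rows of $S+\omega Q$ are divergence free, and we may take $\omega=0$ on the disc where $\psi=0$. Then $S+\omega Q$ is the cofactor matrix of $DF$ for some $F\in H^1_{\rm loc}$ which vanishes on that disc. Since $\det DF=\det S+\omega^2\ge c|DF|^2$, (BN) gives $F=0$, and so $\psi=0$.
\end{proof}

The following lemma allows us to linearize \eqref{eq}.

\begin{lem}\label{det}
If $u\in X_\gamma(D)$ is a nontrivial solution of \eqref{eq} with $\mu>0$, then $\det D^2u\ne0$ a.e.
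\end{lem}

\begin{proof}
By Lemma \ref{uc}, $u\ne0$ a.e. Since $D^2u=0$ a.e.\ on $\{\nabla u=0\}$, the equation shows that also $\nabla u\ne0$ a.e. Suppose that $Z=\{\det D^2u=0\}$ has positive measure. We work in a small disc around a density point $z_0$ of $Z$ at which $u\ne0$ and $\nabla u\ne0$.

In this disc $D^2u$ has distinct eigenvalues $a\ne0$ and $b$, and $Z=\{b=0\}$. Let $\tau=(\cos\theta,\sin\theta)$ and $n=Q\tau$ be the corresponding eigenvectors, and put $\alpha=\nabla u\cdot\tau$ and $\beta=\nabla u\cdot n$. All these functions are continuous and $H^1$. The equation reads $\kappa a+m(b)+\mu u=0$, where $\kappa\in\{\lambda,\Lambda\}$ is constant and $m(s)=\max(\lambda s,\Lambda s)$. Differentiating $\beta$, and using the symmetry of third derivatives, we find
\begin{equation}\label{codazzi}
\nabla\beta=b\,n-\alpha\nabla\theta,\qquad (a-b)\,\partial_\tau\theta=\partial_na,\qquad(a-b)\,\partial_n\theta=\partial_\tau b .
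\end{equation}
Eliminating $\partial_na$ by the equation gives
\begin{equation}\label{theta}
\nabla\theta=g\tau+QE\nabla b,\qquad g=\frac{-\mu\beta}{\kappa(a-b)},\qquad E=\frac{\tau\otimes\tau+\kappa^{-1}m'(b)\,n\otimes n}{a-b},
\end{equation}
where we set $m'(0)=\lambda$. The matrix $E$ is bounded and uniformly definite. Taking the curl, we obtain
\begin{equation}\label{div}
\dive(E\nabla b)=-h,\qquad h=\curl(g\tau)=g\,\partial_\tau\theta-\partial_ng\in L^2 .
\end{equation}
On $Z$ we have $g=\beta/u$, so these two functions have the same gradient a.e.\ on $Z$. Also, a.e.\ on $Z$, we have $\nabla b=0$, hence $\nabla\theta=g\tau$ and $\partial_n\beta=0$. It follows that
\begin{equation}\label{source}
h=2\beta^2/u^2\quad\text{a.e.\ on }Z .
\end{equation}

We claim that $h=0$ a.e.\ on $Z$. Take a density point of $Z$ which is a Lebesgue point of $h$ and $h^2$. Let $I(r)^2$ be the mean of $b^2$ on the disc $B_r$ around it. Caccioppoli's inequality for \eqref{div} gives
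\[
\int_{B_r}|\nabla b|^2\le C\big(I(2r)^2+r^2I(2r)\big).
\]
By the H\"older and Sobolev inequalities,
\[
I(r)\le C\big(|B_r\setminus Z|/|B_r|\big)^{1/4}\big(I(2r)+r^2\big).
\]
The factor in front tends to $0$, so iteration gives $I(r)=o(r^2)$. Thus $\int_{B_r}|\nabla b|^2=o(r^4)$. Testing \eqref{div} with a cutoff on $B_r$ now proves the claim.

By \eqref{source}, $\beta=0$ a.e.\ on $Z$. Hence $\beta(z_0)=0$ and $\alpha(z_0)\ne0$. In a smaller disc $\alpha E$ is uniformly definite, and \eqref{codazzi} and \eqref{theta} give
\[
\nabla\beta=-\alpha QE\nabla b+O(|b|+|\beta|).
\]
So (BN) applies to $F=(b,\beta)$ or to $F=(b,-\beta)$. As $F$ vanishes on a set of positive measure, $b=\beta=0$ near $z_0$. By \eqref{theta}, $n$ equals a constant vector $n_0$ there, and $\partial_{n_0}u=0$ near $z_0$.

Difference quotients show that $\M^-(D^2v)\le-\mu v\le\M(D^2v)$ for $v=\partial_{n_0}u$. Hence $v$ solves an equation $Lv=0$ in $D$, and it vanishes identically by Lemma \ref{uc}. The boundary condition then gives $u=0$, a contradiction.
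\end{proof}

We call an eigenpair $(\mu,u)$ of $D$ \emph{nondegenerate} if the only solutions $(\dot\mu,v)\in\R\times X_0(D)$ of $L_uv+\dot\mu u=0$ are the multiples of $(0,u)$.

\begin{prop}\label{generic}
Let $D$ be admissible, let $J\subset(0,\infty)$ be compact, and let $B$ be an open disc which meets $\partial D$ and whose closure contains no corner. For small $\xi\in C_c^\infty(B,\R^2)$, put $D_\xi=({\rm id}+\xi)(D)$.

i) If $\sigma(D,\gamma)\cap J=\emptyset$, then $\sigma(D_\xi,\gamma)\cap J=\emptyset$ whenever $\|\xi\|_{C^2}$ is small.

ii) If $\sum_p\gamma(p)>0$, there are $\xi$, arbitrarily small in $C^\infty$, with $\sigma(D_\xi,\gamma)\cap J=\emptyset$.

iii) There are $\xi$, arbitrarily small in $C^\infty$, such that $D_\xi$ has only finitely many eigenpairs with $\mu\in J$, all of them nondegenerate.
\end{prop}

\begin{proof}
In case iii) take $\gamma=0$. Write $X,Y,\iota$ for $X_\gamma(D),Y_\gamma(D),\iota(\gamma)$, and $D'=D(r)$ with $r$ as in \eqref{apriori}. With $\Phi={\rm id}+\xi$, put $H_\xi u=(D^2(u\circ\Phi^{-1}))\circ\Phi$. Normalized solutions on $D_\xi$ correspond to triples $\zeta=(\xi,\mu,u)$ such that
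\begin{equation}\label{Z}
\M(H_\xi u)+\mu u=0,\qquad u\in X,\qquad\|u\|_{L^2(D')}=1,\qquad\mu\in J .
\end{equation}

\emph{Step 1: compactness.} For $\|\xi\|_{C^2}$ small, \eqref{apriori} also holds for the operators $A:H_\xi+\mu$. So the solutions of \eqref{Z} are bounded in $X$. By \eqref{lin}, any two of them satisfy
\begin{equation}\label{lip}
\|u-u'\|_X\le C\big(\|\xi-\xi'\|_{C^2}+|\mu-\mu'|+\|u-u'\|_{L^2(D')}\big).
\end{equation}
Thus every sequence of solutions for which $\xi$ converges in $C^2$ has a subsequence converging in $X$. This proves i).

Let $V\subset C_c^\infty(B,\R^2)$ be a Euclidean space of finite dimension $d\ge1$, to be chosen below. Let $\mathcal Z$ be the set of solutions of \eqref{Z} with $\xi$ in a small closed ball of $V$ centered at $0$. It is a compact subset of the Hilbert space $\mathcal H=V\times\R\times L^2(D')$.

\emph{Step 2: tangent spaces.} For $\zeta\in\mathcal Z$, put $A_\zeta=A(H_\xi u)$ and define $\mathcal D_\zeta:V\times\R\times X\to Y$ by
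\[
\mathcal D_\zeta(\dot\xi,\dot\mu,v)=A_\zeta:\big(H_\xi v+(\partial_\xi H_\xi u)[\dot\xi]\big)+\mu v+\dot\mu u .
\]
This operator is Fredholm of index $d+1+\iota$, and $(0,0,u)$ is in its kernel. Let $T_\zeta$ be the subspace of the kernel on which $\int_{D'}uv=0$. Then $\dim T_\zeta\ge d+\iota$, with equality exactly when $\mathcal D_\zeta$ is onto. By \eqref{apriori}, the $\mathcal H$-norm controls $\|v\|_X$ on $T_\zeta$, uniformly in $\zeta$.

If $\zeta_k\to\zeta$ in $\mathcal Z$, then $A_{\zeta_k}\to A_\zeta$ in measure, by Lemma \ref{det}. Bounded convergence in measure of the coefficients lets us pass to weak limits in $X$ in the linear equations, and these limits are strong in $L^2(D')$. This has two consequences.

\begin{itemize}
\item[(a)] Orthonormal families in $T_{\zeta_k}\subset\mathcal H$ subconverge to orthonormal families in $T_\zeta$. Hence $\dim T_\zeta$ is upper semicontinuous, and surjectivity of $\mathcal D_\zeta$ is an open condition on $\mathcal Z$.
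\item[(b)] If $\zeta_k\ne\zeta_k'$ both tend to $\zeta$ in $\mathcal Z$, then $(\zeta_k-\zeta_k')/\|\zeta_k-\zeta_k'\|_{\mathcal H}$ subconverges in $\mathcal H$ to a unit vector of $T_\zeta$. Here we also use \eqref{lin} and \eqref{lip}.
\end{itemize}

\emph{Step 3: choice of $V$.} Let $\zeta=(0,\mu,u)$ solve \eqref{Z}. By Lemma \ref{det}, the first derivatives of $u$ solve $L_uv=0$. Using this, the chain rule gives
\[
A_\zeta:(\partial_\xi H_\xi u)|_{\xi=0}[\dot\xi]=-L_u(\dot\xi\cdot\nabla u).
\]
Suppose that a function $\psi\in Y^*$ annihilates $L_uX$, and also $L_u(\dot\xi\cdot\nabla u)$ for all $\dot\xi\in C_c^\infty(B,\R^2)$.

The gradient of $u$ cannot vanish on a boundary arc, since the extension of $u$ by zero would contradict Lemma \ref{uc} i). Choose a small disc $B'\subset B$, centered on $\partial D$, such that $\nabla u\ne0$ on $\overline{B'\cap D}$. If $v\in C_c^\infty(B')$, the field $v\nabla u/|\nabla u|^2$ is $H^2$ on $D$. So $v|_D$ is an $H^2$ limit of functions $\dot\xi\cdot\nabla u$, and $\int_D\psi L_uv=0$. Extend $\psi$ by $0$ and the coefficients by $I$ to $D\cup B'$. Lemma \ref{uc} ii) then gives $\psi=0$.

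Since $L_uX$ is closed and of finite codimension, finitely many fields $\dot\xi$ suffice to make $\mathcal D_\zeta$ onto. By (a) and compactness, one space $V$ works for all the solutions with $\xi=0$. After shrinking the ball in $V$, we have $\dim T_\zeta=d+\iota$ on all of $\mathcal Z$.

\emph{Step 4: conclusion.} By (b), the orthogonal projection of $\mathcal H$ onto $T_\zeta$ is bi-Lipschitz on a neighborhood of $\zeta$ in $\mathcal Z$. So $\mathcal Z$, if it is not empty, is a finite union of Lipschitz images $G(E)$ of compact sets $E\subset\R^{d+\iota}$. Let $\pi:\mathcal H\to V$ be the projection. If $\iota<0$, then $\pi(\mathcal Z)$ has measure zero in $V$. This proves ii).

Let $\iota=0$, and extend each $\pi\circ G$ to a Lipschitz map on $\R^d$. By Rademacher's theorem and the area formula, almost every $\xi\in V$ has the following property: each $e\in E$ with $\pi G(e)=\xi$ is a density point of $E$ at which $\pi\circ G$ has an invertible derivative. At such a point, difference quotients of $G$ and (b) show that $\pi(T_{G(e)})=V$. Since $\dim T_{G(e)}=d$, the map $\pi$ is injective on $T_{G(e)}$, and this is nondegeneracy. By (b) again, the compact fiber $\mathcal Z\cap\pi^{-1}(\xi)$ is discrete, hence finite. This proves iii).
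\end{proof}

\section{A Domain with Finite Spectrum}

We first construct the building block. For a domain with one corner, a weight is just a number.

\begin{prop}\label{block}
There is a simply connected admissible domain $K$, with a single corner $q$, such that $\bar K$ meets the closed quadrant opposite to $K$ at $q$ only in $q$, and:

i) $\sigma(K,-3)\cap[2,2+\eps]=\emptyset$;

ii) $\sigma(K,3)\cap(0,2]=\emptyset$;

iii) $\sigma(K)\cap(0,2]$ is finite.
\end{prop}

\begin{proof}
Let $R=(0,2\pi)\times(0,\pi)$. Give the weight $-3$ to the corner $q=(0,0)$, and the weight $0$ to the other three. Put $p_+=(0,\pi)$, $p_-=(2\pi,0)$ and $\Gamma_\pm=R\cap\partial B_1(p_\pm)$. Consider the property
\begin{equation}\label{pos}
u\ge c\operatorname{dist}(\cdot,\partial R)\ \text{ on }\Gamma_+\text{ or on }\Gamma_-,\quad\text{for some }c>0 .
\end{equation}
Among functions vanishing on $\partial R$ near the arcs, it is open in the $C^1$ topology.

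\emph{Step 1.} We claim that, if $\eps_0$ is small, every nontrivial solution $u\in X_\gamma(R)$ with $\mu\in[2,2+\eps]$ satisfies \eqref{pos}. Otherwise, take counterexamples with $\eps\to0$. By \eqref{apriori}, after normalization they subconverge, in $C^1$ away from the corners, to a nontrivial solution $v\in X_\gamma(R)$ of $\Delta v+2v=0$.

Separate variables near each corner. The weights exclude all the singular Bessel modes except the one of order $r^{-2}$ at $q$. The function $\phi=\sin x\sin y$ solves the same equation, and $\phi=xy+O(r^4)$ at $q$. Green's formula for $v$ and $\phi$ on $R\setminus B_r(q)$ therefore shows that this last singular mode is absent too. So $v$ is a Dirichlet eigenfunction of $R$. The eigenvalues of $R$ are $j^2/4+k^2$ with $j,k\ge1$, so $2$ is simple and $v$ is a nonzero multiple of $\phi$. But $\phi$ satisfies \eqref{pos} on $\Gamma_+$, and $-\phi$ satisfies it on $\Gamma_-$. This proves the claim. The constant $\eps_0$ is now fixed, and so is $\eps$.

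\emph{Step 2.} Write $\mu_1^\Delta$ for the first Dirichlet eigenvalue of $-\Delta$. Let $G$ be a square with three corners rounded off, scaled so that $\mu_1^\Delta(G)=2$. Let $G'\supset G$ be a bounded Lipschitz domain with
\begin{equation}\label{room}
\mu_1^\Delta(G')>\frac{2+\eps}{1+\eps}.
\end{equation}
Then, for $\mu\in[2,2+\eps]$, equation \eqref{eq} has no nontrivial solution $u\in H^1(G')$ with $u\ge0$ on $\partial G'$. Indeed, every solution satisfies both inequalities
\[
(1+\eps)\Delta u+\mu u\le0,\qquad(1-\eps)\Delta u+\mu u\le0 .
\]
The first, together with \eqref{room}, gives $u>0$ in $G'$. The second then gives $\mu\le(1-\eps)\mu_1^\Delta(G)<2$, a contradiction. Taking $G'=G$, we find in particular that $\sigma(G)\cap[2,2+\eps]=\emptyset$.

\emph{Step 3.} Glue copies of $G$, one after another, to the three corners of $R$ other than $q$, using discs of radius less than $1/2$. At each gluing, Step 2 rules out a limit on the side of $G$ in Proposition \ref{glue}. So, if the necks are thin enough, \eqref{pos} remains true for all nontrivial solutions with weight $-3$ at $q$ and $\mu\in[2,2+\eps]$. Call the resulting domain $K$.

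Let $G'_\pm$ be the part of $K$ cut off by $\Gamma_\pm$. It consists of a quarter of a unit disc, whose first eigenvalue exceeds $2$, glued to a copy of $G$. As the neck closes, $\mu_1^\Delta(G'_\pm)\to2$, so we may assume \eqref{room}. Then Step 2 excludes \eqref{pos}, and i) follows. The geometric assertions are clear from the construction.

\emph{Step 4.} By \eqref{small}, the sets $\sigma(K,3)\subset\sigma(K)$ stay away from $0$ under small deformations. Deform $K$ near $(\pi,0)$, first by Proposition \ref{generic} ii) and then by Proposition \ref{generic} iii). This gives ii) and iii). The properties already obtained are preserved, by Proposition \ref{generic} i).
\end{proof}

To pass to the limit in the construction we need a stability lemma. Let $D$ be admissible, and let $B^*$ be an open disc of radius $\varrho$ which contains its corners. We say that a bounded domain $\Omega$ is \emph{$\eta$-close} to $(D,B^*)$ if there is a smooth diffeomorphism $\Phi$ of the plane, with $\|\Phi-{\rm id}\|_{C^2}\le\eta$, such that
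\[
\Phi(D(\eta))\subset\Omega\subset\Phi(D(\eta))\cup B^*,\qquad\Phi(\partial D\cap\partial D(\eta))\subset\partial\Omega .
\]
Nothing else is assumed about the part of $\Omega$ in $B^*$.

\begin{lem}\label{stable}
Let $J\subset(0,\varrho^{-2}]$ be compact. Suppose that $D$ has exactly $\nu\ge0$ eigenpairs with $\mu\in J$, all of them nondegenerate. Then there is $\eta>0$ such that every domain $\eta$-close to $(D,B^*)$ has at most $\nu$ eigenpairs with $\mu\in J$.
\end{lem}

\begin{proof}
Suppose that $\Omega_k$ is $\eta_k$-close, with $\eta_k\to0$, and that it has $\nu+1$ distinct eigenpairs with $\mu\in J$. Fix a small $r$ such that $\overline{B_{3r}(p)}\subset B^*$ for every corner $p$. Apply \eqref{small} in $\Omega_k\setminus\overline{\Phi_k(D(2r))}\subset B^*$, and the local estimates elsewhere. For $v$ vanishing on $\partial\Omega_k$ and $\mu\in J$, we obtain
\begin{equation}\label{sup}
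\sup_{\Omega_k}|v|\le C\big(\|v\circ\Phi_k\|_{L^2(D(r))}+\sup_{\Omega_k}|Lv|\big),
\end{equation}
with $C$ independent of $k$.

Normalize the eigenfunctions by $\|u\circ\Phi_k\|_{L^2(D(r))}=1$. By \eqref{sup}, they subconverge away from the corners to bounded normalized solutions in $D$, that is, to eigenfunctions of $D$. If $\nu=0$, this is a contradiction. Otherwise two of them, $(\mu_k,u_k)\ne(\mu_k',u_k')$, have the same limit $(\mu,u)$. Put
\[
s_k=|\mu_k-\mu_k'|+\|(u_k-u_k')\circ\Phi_k\|_{L^2(D(r))},\qquad v_k=(u_k-u_k')/s_k .
\]
Here $s_k>0$, by \eqref{lin} and \eqref{sup}. We have
\[
A_k:D^2v_k+\mu_kv_k=-\frac{\mu_k-\mu_k'}{s_k}\,u_k',
\]
where $A_k\to A(D^2u)$ a.e.\ in $D$ by Lemma \ref{det}. By \eqref{sup}, the $v_k$ are uniformly bounded. In the limit we find $(\dot\mu,v)\ne(0,0)$, with $v$ bounded and zero on the smooth part of $\partial D$, such that $L_uv+\dot\mu u=0$ and $\int_{D(r)}uv=0$. Then $v\in X_0(D)$, and this contradicts nondegeneracy.
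\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Put $\kappa_0=(1+\eps_0)/(1-\eps_0)$, and let $K$ be given by Proposition \ref{block}.

\emph{Step 1: the weights.} Let $m$ be the number of points in $\sigma(K)\cap(0,2]$. Put $h=2m+1$ and $\vartheta=(1+\eps/2)^{1/h}$. For integers $d<h$, let $I_d=[2\vartheta^d,2\vartheta^{d+1}]$ and
\[
g_d=\begin{cases}
3&\text{if }0\le d<h,\\
-3&\text{if $d<0$ and }I_d\cap\sigma(K)\ne\emptyset,\\
0&\text{otherwise.}
\end{cases}
\]
The second case occurs at most $2m$ times. Together with Proposition \ref{block}, this gives
\begin{equation}\label{count}
I_d\cap\sigma(K,-g_d)=\emptyset\quad\text{for all }d<h,\qquad\qquad\sum_{d<h}g_d>0 .
\end{equation}

\emph{Step 2: the pieces.} Take $\ell>\operatorname{diam}K$. Let $P$ be the square with vertices $(0,0)$, $(\ell,\ell)$, $(2\ell,0)$, $(\ell,-\ell)$, with the last corner rounded off. Move $K$ rigidly so that its corner is opposite to the top corner of $P$. Then $\bar K$ and $\bar P$ meet only at that corner, and $\bar K\subset\{0<x<2\ell\}$. By \eqref{small}, we can fix $n\ge h$ such that
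\begin{equation}\label{far}
g_d=0\quad\text{and}\quad I_d\cap\sigma(P)=\emptyset\qquad\text{for }d<h-n .
\end{equation}

By adding a small spike inside $O$, we may assume that $\Omega_0$ is admissible with exactly one corner. Choose coordinates so that this corner is the origin and $\Omega_0=\{x<-|y|\}$ near it. Let $\omega_j=\omega_0\vartheta^j$. For $j\ge1$, let $(P_j,K_j)$ be the pair $(P,K)$ scaled by $\omega_j^{-1/2}$ and translated along the $x$-axis. We place the left corner of $P_1$ at the origin, and the left corner of $P_{j+1}$ at the right corner of $P_j$. Denote the top corner of $P_j$ by $p_j$.

The pieces accumulate at a single point $z_\infty$ and lie to its left. If $\omega_0$ is large, they are contained in a small disc in $O$, and their closures meet $\bar\Omega_0$ only at the origin. Fix a disc $B\subset O$, centered on $\partial\Omega_0$ and away from all the pieces. All deformations will take place in $B$, and the gluings will take place in disjoint small discs.

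Put $J_l=[2\omega_l,2\omega_{l+1}]$. Then $J_l=\omega_jI_{l-j}$ for $l-j<h$, and the weighted spectra of $P_j$ and $K_j$ are those of $P$ and $K$ multiplied by $\omega_j$.

\emph{Step 3: the induction.} For $j\ge0$ we construct an admissible domain $D_j$ by gluing together
\[
\Omega_0,\qquad P_1,\dots,P_{j+n},\qquad K_1,\dots,K_j,
\]
and deforming in $B$. Its corners are $p_{j+1},\dots,p_{j+n}$ and the right corner $e_j$ of $P_{j+n}$. For $l\le j+h$, define a weight on $D_j$ by
\[
\gamma_l(p_i)=g_{l-i},\qquad\gamma_l(e_j)=0 .
\]
We require that
\begin{equation}\label{ind}
\sigma(D_j,\gamma_l)\cap J_l=\emptyset\qquad\text{for }h\le l\le j+h .
\end{equation}
When $l=j+h$, the differences $l-i$ run from $h-n$ to $h-1$. By \eqref{count} and \eqref{far}, the weights then have positive sum. So Proposition \ref{generic} ii) gives this case of \eqref{ind} after an arbitrarily small deformation. In particular we obtain $D_0$.

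Suppose that $D_j$ has been constructed, and let $h\le l\le j+h$. Glue $K_{j+1}$ at $p_{j+1}$. By \eqref{count}, $J_l$ misses $\sigma(K_{j+1},-\gamma_l(p_{j+1}))$. So Proposition \ref{glue} preserves the finitely many conditions \eqref{ind}, provided the neck is thin enough. Next glue $P_{j+n+1}$ at $e_j$. Since $l-(j+n+1)<h-n$, it follows from \eqref{far} that $J_l$ misses $\sigma(P_{j+n+1})$ and that the two new corners have weight $0$. So these conditions are preserved again. Finally, deform in $B$ to obtain the condition for $l=j+1+h$. By Proposition \ref{generic} i), the earlier ones persist. This defines $D_{j+1}$. At each step, the necks and the deformation can be taken as small as we wish.

\emph{Step 4: the limit.} There is a constant $C$ such that the disc $B_j^*$, with center $z_\infty$ and radius $\varrho_j=C\omega_j^{-1/2}$, contains the closures of all $P_i$ and $K_i$ with $i>j$, together with their gluing discs. Fix an integer $s\ge n$ such that
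\[
\bar\mu_j:=2\omega_{j-s+1}\le\varrho_j^{-2}\quad\text{for all }j\ge j_0:=h+s .
\]
For $l\le j-s$, the weight $\gamma_l$ vanishes on $D_j$, by \eqref{far}. So \eqref{ind} gives
\[
\sigma(D_j)\cap[2\omega_h,\bar\mu_j]=\emptyset\qquad\text{for }j\ge j_0 .
\]
All our domains lie in a fixed disc, so they have no eigenvalues below some $c>0$. At step $j_0$ we make one more small deformation, given by Proposition \ref{generic} iii). Then $D_{j_0}$ has a finite number $\nu$ of eigenpairs with $\mu\in[c,\bar\mu_{j_0}]$, all of them nondegenerate.

As soon as $D_j$ is constructed, $j\ge j_0$, Lemma \ref{stable} provides $\eta_j>0$ with the following property. A domain which is $\eta_j$-close to $(D_j,B_j^*)$ has no eigenvalue in $[2\omega_h,\bar\mu_j]$ and, if $j=j_0$, has at most $\nu$ eigenpairs with $\mu\in[c,\bar\mu_{j_0}]$.

After step $j$, the domain $D_j$ is changed only by deformations in $B$, by necks at its $n+1$ corners, and by adding pieces behind these necks inside $B_j^*$. Outside the discs $B_{\eta_j}(p)$, the necks are deformations which tend to the identity in $C^2$ as they close. Choose all the later necks and deformations so small that their total effect on $D_j(\eta_j)$ is less than $\eta_j$ in $C^2$, and that the compositions of the deformations in $B$ converge in $C^\infty$. This imposes only finitely many smallness conditions at each step.

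Let $\Omega$ be the limit domain, in which all the pieces are glued. It is $\eta_j$-close to $(D_j,B_j^*)$ for every $j\ge j_0$. Since $\bar\mu_j\to\infty$, it has no eigenvalue in $[2\omega_h,\infty)$, and it has at most $\nu$ eigenpairs in all. This is ii).

The boundary of $\Omega$ is smooth except at $z_\infty$. Near that point $\Omega$ lies in a half-plane whose boundary passes through $z_\infty$, which gives the exterior ball condition. Each step attaches simply connected pieces through single necks, so simple connectivity is preserved. This is i).

Finally, given $T$, take $j>j_0$ with $\bar\mu_j\ge T$, and round off the corners of $D_j$ on a sufficiently small scale. The resulting smooth domain is $\eta_j$-close to $(D_j,B_j^*)$ and $\eta_{j_0}$-close to $(D_{j_0},B_{j_0}^*)$. Hence it has at most $\nu$ eigenpairs with $\mu\le T$.
\end{proof}

\end{document}
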